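\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\aco}{\operatorname{aco}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Entropy Numbers and Widths of Operators\\ on Hilbert Space -- The Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the entropy numbers of an operator with values in a Hilbert space control its Gelfand numbers or, dually, how the entropy numbers of an operator on a Hilbert space control its Kolmogorov widths. Pajor and Tomczak-Jaegermann proved that a rate $n^{-a}$ passes from the entropy to the widths if $a>1/2$. We show that the critical rate $n^{-1/2}$ forces the widths to be $O(n^{-1/6})$, and that the exponent $1/6$ is optimal. This is one instance of two general inequalities, which together give the exact worst case for all regular rates of decay. The critical rate is also exceptional for operators on $\ell_1$. The Gelfand numbers of the critical summation operator of Lifshits and Linde exceed its entropy numbers by a factor of at least $c\sqrt{\log n}$.
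\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with unit ball $B_X$, and let $V$ be a compact operator from $X$ into a Hilbert space $H$. The {\it entropy numbers} and the {\it Gelfand numbers} of $V$ are
\begin{align*}
e_n(V)&:=\inf\{\eps>0: V(B_X)\mbox{ can be covered by $2^{n-1}$ balls of radius }\eps\},\\
c_n(V)&:=\inf\{\norm{V|_E}: E\subseteq X\mbox{ a closed subspace},\ \operatorname{codim}E<n\}.
\end{align*}
The first sequence measures how well $Vx$ can be described by $n$ bits. The second measures how well it can be recovered from $n$ linear measurements of $x$.

For a compact operator $u$ from $H$ into a Banach space, the Kolmogorov numbers $d_n(u)$, i.e., the widths of $u(B_H)$, coincide with $c_n(u^*)$. By \cite{AMS}, the entropy numbers of $u$ and $u^*$ agree up to universal constants in the value and in the index. Hence each result below on Hilbert space valued operators is also a result on Kolmogorov widths of operators defined on $H$.

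By Carl's inequality \cite{C}, a bound $c_n(V)\le c\,n^{-a}$ always implies $e_n(V)\le c'n^{-a}$. We are concerned with the opposite direction. Here the basic result is due to Pajor and Tomczak-Jaegermann \cite[Lemme 1]{PT1}: there are universal constants $b_0\in\mathbb N$ and $C$ with
\begin{equation}\label{PT}
c_{b_0n}(V)\le C\,n^{-1/2}\sum_{k\ge n}k^{-1/2}e_k(V),\qquad n\ge1 .
\end{equation}
Consequently,
\begin{equation}\label{impl}
e_n(V)=O(n^{-a})\quad\Longrightarrow\quad c_n(V)=O(n^{-a})
\end{equation}
whenever $a>1/2$. If $X$ is an $\ell_1$--space, so that $V(B_X)$ is a convex hull, then (\ref{impl}) also holds for $a<1/2$, see \cite{CKP,St1}. These results are collected in \cite[Sections 3 and 4]{St2}. Neither covers the critical case $a=1/2$. There the series in (\ref{PT}) may diverge, and the termwise comparisons (see \cite{U} for recent ones) lose a factor of at least $\sqrt n$. To our knowledge, the only bound available for general $X$ was the trivial one, $c_n(V)=O((\log n)^{-1/2})$.

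The same exponent is critical for summation operators on trees. Let $T$ be the infinite binary tree with its natural order $\preceq$, and let $|t|$ be the generation of $t\in T$. For $1<q\le2$ define $V_q:\ell_1(T)\to\ell_q(T)$ by
\begin{equation}\label{Vq}
(V_q\mu)(t):=(|t|+1)^{-1}\sum_{s\succeq t}\mu(s),\qquad t\in T.
\end{equation}
Lifshits \cite{Lif}, for $q=2$, and Lifshits and Linde \cite{LL}, for all these $q$ and for general trees and weights, proved that
\begin{equation}\label{LL}
e_n(V_q)\le c\,n^{-1/q'},\qquad 1/q'=1-1/q .
\end{equation}
To remove the logarithm that appears for general convex hulls, they had to approximate $V_q$ by exponentially many operators rather than by a single one of finite rank. This raises the question of what the critical entropy rate says about linear approximation.

We answer this question for arbitrary operators into $H$. For a non--increasing sequence $\eps=(\eps_k)_{k\ge1}$ set
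\begin{align*}
\Phi_n(\eps)&:=\inf_{m\ge1}\Big\{\eps_m+n^{-1/2}\sum_{n\le k\le 2^m}k^{-1/2}\eps_k\Big\},\\
\Psi_n(\eps)&:=n^{-1/2}\sum_{n\le k\le n\,2^{n^{1/3}}}k^{-1/2}\eps_k .
\end{align*}

\begin{thm}\label{upper}
There are universal constants $b\in\mathbb N$ and $C$ such that every compact operator $V:X\to H$ satisfies
$$
c_{bn}(V)\le C\min\{\Phi_n(\eps),\Psi_n(\eps)\},\qquad n\ge1,
$$
where $\eps_k=e_k(V)$.
\end{thm}

Thus the series in (\ref{PT}) may always be cut off at $k=n2^{n^{1/3}}$. Our main result says that both bounds are optimal. Moreover, a single operator attains them for all $n$.

\begin{thm}\label{lower}
Let $\eps=(\eps_k)$ be a positive non--increasing null sequence with $\eps_k\le A\,\eps_{2k}$ for some $A>1$, and suppose that $(\sqrt k\,\eps_k)$ is monotone. Then there are a Banach space $X$ and an operator $V:X\to\ell_2$ with $e_k(V)\asymp\eps_k$ such that, for all $b,n\in\mathbb N$,
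$$
c_{bn}(V)\ge c\begin{cases}
\Phi_n(\eps)&\mbox{if $(\sqrt k\,\eps_k)$ is non--decreasing},\\
\Psi_n(\eps)&\mbox{if $(\sqrt k\,\eps_k)$ is non--increasing}.
\end{cases}
$$
Here $c>0$ depends only on $A$ and $b$.
\end{thm}

Let us see what this means on the usual scale of rates.

\begin{cor}\label{table}
Let $a>0$ and $\beta\in\R$, and for $n\ge3$ put
$$
\gamma_n:=\begin{cases}
n^{-a}(\log n)^{-\beta}, & a>1/2,\\
n^{-1/2}(\log n)^{1-\beta}, & a=1/2,\ \beta>1,\\
n^{-1/2}\log n, & a=1/2,\ \beta=1,\\
n^{-1/6-\beta/3}, & a=1/2,\ 0\le\beta<1,\\
n^{-1/(6-4\beta)}(\log n)^{-\beta(2-2\beta)/(3-2\beta)}, & a=1/2,\ \beta<0,\\
(\log n)^{-a}(\log\log n)^{-\beta}, & a<1/2 .
\end{cases}
$$
If $V:X\to H$ satisfies $e_n(V)=O(n^{-a}(\log n)^{-\beta})$, then $c_n(V)=O(\gamma_n)$. There is an operator with $e_n(V)\asymp n^{-a}(\log n)^{-\beta}$ and $c_n(V)\asymp\gamma_n$. In particular,
$$
e_n(V)=O(n^{-1/2})\quad\Longrightarrow\quad c_n(V)=O(n^{-1/6}),
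$$
and the order $n^{-1/6}$ is attained.
\end{cor}

\begin{proof}
For large $k_0$, the sequence $\eps_k=k^{-a}(\log(k+k_0))^{-\beta}$ satisfies the assumptions of Theorem \ref{lower}. In the first four cases $(\sqrt k\,\eps_k)$ is non--increasing and $\Psi_n(\eps)\asymp\gamma_n$. For $a=1/2$ this follows from
$$
\Psi_n(\eps)\asymp n^{-1/2}\sum_{\log n\le j\le \log n+n^{1/3}}j^{-\beta}.
$$
In the last two cases $(\sqrt k\,\eps_k)$ is non--decreasing. In the fifth we have to balance $m^{-1/2}(\log m)^{-\beta}$ against $n^{-1/2}m^{1-\beta}$. In the sixth, the infimum defining $\Phi_n(\eps)$ is attained, up to a constant, at $m\asymp\log n$. Both times $\Phi_n(\eps)\asymp\gamma_n$. It remains to apply Theorems \ref{upper} and \ref{lower}.
\end{proof}

The upper bounds in the first two lines follow from (\ref{PT}), and the one in the last line is trivial. The three remaining lines show that at $a=1/2$ a logarithmic change of the entropy produces a polynomial change of the widths.

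For operators on $\ell_1$ the loss is much smaller. A result of Carl, Hinrichs and Pajor (see \cite[Theorem 5.12]{CHR}) implies that for them $e_n(V)=O(n^{-1/2})$ yields $c_n(V)=O(n^{-1/2}\log n)$. Our last result shows that some logarithmic loss is unavoidable.

\begin{thm}\label{tree}
For $1<q\le2$ the operator $(\ref{Vq})$ satisfies
$$
c_n(V_q)\ge c(q)\Big(\frac{\log n}{n}\Big)^{1/q'},\qquad n\ge2 .
$$
\end{thm}

Hence for operators from $\ell_1$ into $H$, implication (\ref{impl}) holds if and only if $a\ne1/2$. It also follows that (\ref{LL}) cannot be obtained by applying Carl's inequality to the approximation or Gelfand numbers of $V_q$.

Let us explain why the lower bounds need new arguments. Carl's inequality and the Bernstein numbers only detect the size of the entropy, and here the widths are larger than that. For Theorem \ref{lower} we add two convex sets, each of which has small Gelfand numbers. One is a product of Euclidean balls of geometrically growing dimensions. The other is the convex hull of relatively few vectors, spread over all the factors. We show that any $n$ linear functionals confuse a long vector of the second set with a short vector of the first. With a single ball, this is the phenomenon behind the failure of $\ell_2$ instance optimality in compressed sensing \cite{CDD}. The new point is that $m$ balls of very different dimensions gain a full factor $m$, at no cost in entropy. For Theorem \ref{tree} we use the Brunn--Minkowski inequality to add up packing estimates from different generations of the tree, although the entropy sees only one of them at a time.

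\section{Notation and Tools}

Logarithms are to the base $2$. The letters $c$ and $C$ denote positive constants whose values may change, and $\aco$ stands for the absolutely convex hull. For a finite set $U\subset H$ let $\ell(U):=\E\max_{x\in U}|\langle x,g\rangle|$, where $g$ is a standard Gaussian vector in the span of $U$. For infinite $U$ we take the supremum over finite subsets. Then $\ell(\overline{\aco}\,U)=\ell(U)$.

Both $s_n=e_n$ and $s_n=c_n$ satisfy $s_{m+n-1}(V+W)\le s_m(V)+s_n(W)$, and $c_n(V)=0$ if $V$ has rank less than $n$. If $V:X\to H$ has rank at most $N$, then
\begin{equation}\label{finrank}
e_{k+l}(V)\le4\cdot2^{-l/N}e_k(V).
\end{equation}
For these facts see \cite{CS}. Besides (\ref{PT}), we use three known theorems.

\begin{enumerate}
\item {\it Carl's inequality} \cite{C}. For each $s>0$,
$$\max_{k\le n}k^se_k(V)\le C(s)\max_{k\le n}k^sc_k(V).$$
In particular, let $(\eps_k)$ be non--increasing with $\eps_k\le A\eps_{2k}$. Taking $s=\log A$, we see that $c_k(V)=O(\eps_k)$ implies $e_k(V)=O(\eps_k)$.
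\item {\it The low $M^*$--estimate} \cite{PT2}. For compact $V:X\to H$,
\begin{equation}\label{lowM}
c_n(V)\le C\,n^{-1/2}\,\ell(V(B_X)).
\end{equation}
\item {\it The Gaussian correlation inequality} \cite{R}. If $\gamma$ is a centered Gaussian measure on $\R^d$ and $K_1,\dots,K_m$ are closed symmetric convex sets, then $\gamma(\bigcap K_l)\ge\prod\gamma(K_l)$.
\end{enumerate}

We shall also need a standard packing lemma, cf.~\cite{FPRU}.

\begin{lem}\label{pack}
Let $r$ be even and let $I$ be a finite set with $\#I\ge r$. There is a family of at least $(\#I/4r)^{r/2}$ subsets of $I$ of size $r$, any two of which have fewer than $r/2$ common elements.
\end{lem}

\begin{proof}
A random subset of size $r$ contains $r/2$ given points with probability at most $(r/\#I)^{r/2}$. So it meets a given set of size $r$ in at least $r/2$ points with probability at most $2^r(r/\#I)^{r/2}$. Hence a maximal family has the asserted size.
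\end{proof}

\section{Reduction to Finite Rank: Proof of Theorem \ref{upper}}

We shall apply (\ref{PT}) to a projection of $V$ onto a subspace of exponentially large dimension. The next proposition controls the error caused by this projection.

\begin{prop}\label{subspace}
Let $K\subset H$ be an absolutely convex set that is covered by $2^k$ balls of radius $\eps$.
\begin{enumerate}
\item There is a subspace of dimension at most $k$ whose distance from each point of $K$ is at most $(k+1)\eps$.
\item If $2\le m\le k\le2^{m/10}$, then there is a subspace of dimension at most $2^m$ whose distance from each point of $K$ is at most $15\,\eps\sqrt{k/m}$.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) fails, we find $x_1,\dots,x_{k+1}\in K$, each at distance greater than $(k+1)\eps$ from the span of its predecessors. The $2^{k+1}$ points $(k+1)^{-1}\sum\pm x_i$ lie in $K$. By looking at the last index where the signs differ, we see that their mutual distances exceed $2\eps$. This is impossible.

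We turn to (2), whose assumption forces $m\ge40$. After projecting onto the orthogonal complement of the subspace from (1), we may assume that $\norm x\le2k\eps$ for $x\in K$. Since $k\le 2^{m-1}$, it suffices to approximate this set by a subspace of dimension less than $N:=2^{m-1}$. Let $r$ be the least even integer greater than $4k/m$. Then $r\le6k/m\le k$. Put
$$
\rho:=6\eps\sqrt r\le15\,\eps\sqrt{k/m},\qquad \eta:=\rho/(4r).
$$
Suppose that no such subspace approximates $K$ within $\rho$. By the Gram--Schmidt procedure we obtain $x_1,\dots,x_N\in K$ and orthonormal vectors $f_1,\dots,f_N$ with $\langle x_i,f_i\rangle>\rho$ and $\langle x_i,f_j\rangle=0$ for $j>i$.

For each $i$, at most $(2k\eps/\eta)^2\le2k^3-1$ indices $j$ satisfy $|\langle x_i,f_j\rangle|>\eta$. Select the largest available index $i$, discard the $j<i$ with this property, and repeat. This produces a set $I$ with $\#I\ge N/(2k^3)$ such that $|\langle x_i,f_j\rangle|\le\eta$ for all distinct $i,j\in I$. Note that
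$$
\#I/(4r)\ge2^{m-4}k^{-4}\ge2^{m/2}.
$$
Hence Lemma \ref{pack} provides at least $2^{mr/4}>2^k$ sets $S\subset I$. Put $x_S:=r^{-1}\sum_{i\in S}x_i\in K$. If $S\ne S'$ are two of these sets and $j\in S\setminus S'$, then
$$
\langle x_S-x_{S'},f_j\rangle\ge(\rho-2r\eta)/r=\rho/(2r).
$$
There are at least $r/2$ such $j$, so $\norm{x_S-x_{S'}}\ge\rho/\sqrt{8r}>2\eps$. This contradicts the covering assumption.
\end{proof}

\begin{proof}[ of Theorem \ref{upper}]
Set $\lambda_j:=2^{j/2}e_{2^j}(V)$. Let $\delta_m$ be the infimum of $\norm{V-PV}$ over all orthogonal projections $P$ of rank at most $2^m$. Given $n$, choose $p$ with $2n\le2^p<4n$, and let $b:=4b_0$. We claim that for each $m\ge1$
\begin{equation}\label{basic}
c_{bn}(V)\le\delta_m+C\,n^{-1/2}\sum_{j=p}^m\lambda_j .
\end{equation}
Indeed, $c_{bn}(V)\le\norm{V-PV}+c_{b_02^p}(PV)$, and the last term vanishes if $m<p$. If $m\ge p$, we apply (\ref{PT}) to $PV$. For $j\le m$ we use $e_{2^j}(PV)\le e_{2^j}(V)$. For $j>m$ we use (\ref{finrank}), which gives
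$$
\sum_{j>m}2^{j/2}e_{2^j}(PV)\le\sum_{j>m}2^{j/2}\cdot 8\cdot 2^{-2^{j-m}}e_{2^m}(V)\le C\lambda_m .
$$
This proves (\ref{basic}). Since the entropy numbers are non--increasing,
\begin{equation}\label{dyad}
\sum_{j=p}^m\lambda_j\le2\sum_{n\le k\le2^m}k^{-1/2}e_k(V).
\end{equation}
Projecting onto the span of the centers of a covering shows that $\delta_m\le e_m(V)$. This yields the bound by $\Phi_n$.

For the bound by $\Psi_n$, take $m:=\lfloor n^{1/3}\rfloor$ and assume first that $n$ is so large that $m\ge20p$. Then there are at least $m/40$ integers $j\in[m/20,m/10]$, and all of them lie in $[p,m]$. For each of them $m\le2^j\le2^{m/10}$. Therefore Proposition \ref{subspace}(2), applied with $k=2^j$, gives $\delta_m\le15\lambda_j/\sqrt m$. Averaging over these $j$, we get
$$
\delta_m\le C\,m^{-3/2}\sum_{j=p}^m\lambda_j\le C\,n^{-1/2}\sum_{j=p}^m\lambda_j .
$$
Now (\ref{basic}) and (\ref{dyad}) give the assertion. For the finitely many remaining $n$, Proposition \ref{subspace}(1) yields $c_{n+1}(V)\le(n+1)e_n(V)\le n(n+1)\Psi_n(\eps)$.
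\end{proof}

\section{Proof of Theorem \ref{lower}}

We first describe the strategy in the case $\eps_k=k^{-1/2}$. Take $m$ orthogonal spaces whose dimensions $N_l$ grow geometrically up to $2^m$. The product of the balls of radii $N_l^{-1/2}$ in these spaces has entropy numbers $O(k^{-1/2})$. The same is true for the convex hull of any $2^{Cm}$ vectors of length $m^{-1/2}$. We construct $2^{Cm}$ directions such that any $n$ functionals fail to distinguish some vector of length $cm/\sqrt n$ in their hull from an element of the product. The two lengths $m^{-1/2}$ and $m/\sqrt n$ agree when $m=n^{1/3}$, and both are then equal to $n^{-1/6}$.

The directions are built in Subsections \ref{s41} and \ref{s42}. In Subsection \ref{s43} we define the operator and estimate its entropy, and in Subsection \ref{s44} we estimate its Gelfand numbers.

\subsection{A Selection Lemma}\label{s41}

The following lemma shows that a sum with bounded expectation becomes bounded after very few of its terms are removed.

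\begin{lem}\label{select}
Let $(Y_i)_{i\in I_0}$ be finitely many non--negative random variables, any three of which are independent, with $\sum_i\E Y_i\le1$. Call an index $i$ bad if
$$
\sum_{j\in I_0}Y_j\,\mathbf 1_{\{Y_j\le Y_i\}}>8 .
$$
Then the sum of the $Y_i$ over the indices that are not bad is at most $8$, and the expected number of bad indices is at most $1/4$.
\end{lem}

\begin{proof}
For the first assertion, apply the definition to the largest of the terms that are not bad.

For the second, condition on $Y_i=t$. If $t<4$ and $i$ is bad, then $R:=\sum_{j\ne i}Y_j\mathbf 1_{\{Y_j\le t\}}$ exceeds $4$. Conditionally, the terms of $R$ are pairwise independent and have unchanged distributions. So $R$ has mean at most $1$ and variance at most $t$. By Chebyshev's inequality, the conditional probability that $i$ is bad is at most $t/9$. If $t\ge4$, it is trivially at most $t/4$. Hence $\PP(i\mbox{ is bad})\le\E Y_i/4$, and we sum over $i$.
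\end{proof}

\subsection{Cancellation in a Product of Balls}\label{s42}

We come to the crucial estimate. Note that the set $U$ does not depend on the subspace $E$.

\begin{prop}\label{crucial}
Let $M\ge1$ and $1\le m\le2M$. Let $G=G_1\oplus\dots\oplus G_m$ be an orthogonal sum of Euclidean spaces whose dimensions $N_l$ are powers of two not exceeding $2^M$. Then there is a set $U\subset G$ of at most $2^{8M}$ unit vectors with the following property. For every $n\ge1$ and every subspace $E\subseteq G$ of codimension at most $n$, there are a unit vector $x\in2\aco U$ and vectors $z_l\in G_l$ such that
$$
x-\sum_{l=1}^mz_l\in E\qquad\mbox{and}\qquad\norm{z_l}\le2^9\,\frac{\sqrt n}{m\sqrt{N_l}},\quad 1\le l\le m .
$$
\end{prop}

\begin{proof}
{\it Step 1: The set $U$.} We use the classical construction of $3$--wise independent variables \cite{J}. Let $\mathbb F$ be the field with $2^M$ elements. Since $m\le 2^M$, we may fix distinct points $\tau_1,\dots,\tau_m\in\mathbb F$. For each $i$ fix an orthonormal basis of $G_i$ and a map $\pi_i$ from $\mathbb F$ onto this basis whose fibres all have the same size. For a polynomial $P$ over $\mathbb F$ of degree at most two put
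$$
f_i=f_i(P):=\pi_i(P(\tau_i))\in G_i,\qquad 1\le i\le m .
$$
If $P$ is chosen uniformly at random, then each $f_i$ is uniformly distributed on the basis of $G_i$, and any three of the $f_i$ are independent.

For each of the $8^M$ polynomials take a $1/2$--net with at most $5^m$ points in the unit sphere of $\operatorname{span}\{f_1,\dots,f_m\}$. Let $U$ be the union of these nets. Then $\#U\le200^M\le2^{8M}$, and $2\aco U$ contains all these unit spheres.
\medskip

\noindent{\it Step 2: Normalization.} Write $E=\ker\vp$, where $\vp$ maps $G$ onto $\R^d$ and $d\le n$. Let $\vp_l$ be the restriction of $\vp$ to $G_l$. If some $\vp_l$ vanishes, we take $x=f_l$ and all $z_j=0$. So assume that the positive semidefinite matrices $S_l:=N_l^{-1}\vp_l\vp_l^*$ are all non--zero.

We use a block version of the change of density of Lewis \cite{Le}. Minimize $\log\det S(w)$, where $S(w):=\sum_lS_l/w_l$, over $w_l>0$ with $\sum_lw_l=1$. Since $\sum_lS_l$ is positive definite and $S_l\ne0$, the determinant tends to infinity when some $w_l\to0$. Hence a minimum exists. At this point $w_l^{-2}\tr(S(w)^{-1}S_l)$ does not depend on $l$. Multiplying by $w_l$ and summing, we see that the common value is $d$. After replacing $\vp$ by $S(w)^{-1/2}\vp$, we therefore have
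\begin{equation}\label{lewis}
\sum_{l=1}^m\frac{S_l}{w_l}=\mathrm{Id}\qquad\mbox{and}\qquad\tr S_l=d\,w_l^2 .
\end{equation}
For $x\in G$ define $z_l(x):=(N_lw_l)^{-1}\vp_l^*\vp x\in G_l$. By (\ref{lewis}) we have $x-\sum_lz_l(x)\in E$. Moreover,
$$
N_l\norm{z_l(x)}^2=w_l^{-2}\langle S_l\vp x,\vp x\rangle=:Q_l(x).
$$
Thus it suffices to find $P$ and a unit vector $x\in\operatorname{span}\{f_1,\dots,f_m\}$ with
\begin{equation}\label{goal}
Q_l(x)\le2^{17}n/m^2\qquad\mbox{for all }l .
\end{equation}

\noindent{\it Step 3: Choice of the coordinates.} Let $I_0:=\{i:w_i\le2/m\}$. Then $\#I_0\ge m/2$, and $\sum_{i\in I_0}S_i\le(2/m)\,\mathrm{Id}$ by (\ref{lewis}). For random $P$ we have $\E\,(\vp f_i)(\vp f_i)^*=S_i$. Hence, for each $l$,
$$
\sum_{i\in I_0}\E\,Q_l(f_i)=w_l^{-2}\tr\Big(S_l\sum_{i\in I_0}S_i\Big)\le\frac{2d}m\le\frac{2n}m .
$$
For each $l$ apply Lemma \ref{select} to $Y_i:=\frac m{2n}Q_l(f_i)$, $i\in I_0$. The expected number of indices that are bad for at least one $l$ is at most $m/4$. So we can fix a polynomial $P$ and a set $I\subseteq I_0$ with $\#I\ge m/4$ such that
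$$
\sum_{i\in I}Q_l(f_i)\le16\,n/m\qquad\mbox{for all }l .
$$

\noindent{\it Step 4: Choice of the coefficients.} Let $y:=\sum_{i\in I}g_if_i$ with independent standard normal $g_i$. Then $\E\,Q_l(y)\le16n/m$, so each event $\{Q_l(y)\le32n/m\}$ has probability at least $1/2$. These events are given by symmetric convex sets. By the correlation inequality, they all occur with probability at least $2^{-m}$. (Correlation inequalities are used in the same spirit in \cite{Gl}.) On the other hand, the Chernoff bound for the $\chi^2$--distribution gives
$$
\PP\big(\norm y^2\le2^{-10}\#I\big)\le\big(e\,2^{-10}\big)^{\#I/2}<2^{-4\#I}\le2^{-m}.
$$
Hence there is a $y$ with $\norm y^2>2^{-12}m$ and $Q_l(y)\le32n/m$ for all $l$. The vector $x=y/\norm y$ satisfies (\ref{goal}).
\end{proof}

\subsection{The Operator and its Entropy}\label{s43}

From now on $\eps$ is as in Theorem \ref{lower}, and constants may depend on $A$. Put $\lambda_j:=2^{j/2}\eps_{2^j}$. We distinguish two cases and define numbers $\rho_M$, $M\ge1$, accordingly.
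\medskip

\noindent{\it Slow case}: $(\sqrt k\,\eps_k)$ is non--decreasing. Here $\rho_M:=\eps_M$.

\noindent{\it Fast case}: $(\sqrt k\,\eps_k)$ is non--increasing. Here $\rho_M:=\lambda_M/\sqrt M$.
\medskip

\noindent If $(\sqrt k\,\eps_k)$ is constant, the two definitions coincide. In both cases $\rho_M\to0$.

Write $\ell_2=\bigoplus_{j\ge0}H_j$ with $\dim H_j=2^j$, and let $P_j$ be the projection onto $H_j$. Our first set is
$$
Z:=\Big\{z\in\ell_2:\ \sum_{j\ge i}\norm{P_jz}^2\le\eps_{2^i}^2\ \mbox{ for all }i\ge0\Big\}.
$$
We need products of balls of equal weight inside $Z$.

\begin{lem}\label{blocks}
Let $2\le p\le M\le2^{p-1}$. There are numbers $\kappa,\Lambda>0$ and mutually orthogonal subspaces $G_1,\dots,G_m$ of $H_p\oplus\dots\oplus H_M$ with the following properties.
\begin{enumerate}
\item We have $m\le2M$, and the dimensions $N_l$ of the $G_l$ are powers of two not exceeding $2^M$.
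\item We have $\Lambda\ge\frac14\sum_{j=p}^M\lambda_j$ and $m\kappa\ge\Lambda/4$.
\item If $z_l\in G_l$ and $\norm{z_l}\le\kappa/\sqrt{N_l}$ for all $l$, then $z=\sum_lz_l$ belongs to $Z$ and $\norm z\le2^{-p/2}\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r_j:=\eps_{2^j}-\eps_{2^{j+1}}$ for $p\le j<M$ and $r_M:=\eps_{2^M}$. Let
$$
\Lambda:=\sum_{j=p}^M2^{j/2}r_j,\qquad\kappa:=\Lambda/(2M).
$$
Summation by parts gives $\Lambda\ge(1-2^{-1/2})\sum_{j=p}^M\lambda_j$.

For each $j$ with $2^{j/2}r_j\ge\kappa$, let $t_j$ be the largest power of two with $t_j\kappa\le2^{j/2}r_j$. Then $t_j\le2M\le2^j$, so we may split $H_j$ into $t_j$ orthogonal subspaces of dimension $2^j/t_j$. The $G_l$ are all the subspaces obtained in this way. Their number $m=\sum t_j$ is at most $\Lambda/\kappa=2M$. The unused $j$ contribute at most $M\kappa=\Lambda/2$ to $\Lambda$, hence $m\kappa\ge\Lambda/4$.

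Finally, for $z$ as in (3) we have $\norm{P_jz}\le t_j\kappa2^{-j/2}\le r_j$ for the used $j$, and $P_jz=0$ otherwise. Since $\sum_{j=i}^Mr_j=\eps_{2^i}$ for $p\le i\le M$, it follows that $z\in Z$. Moreover, $\norm z\le\sum_jr_j\le2^{-p/2}\Lambda$.
\end{proof}

For each pair $(p,M)$ as in Lemma \ref{blocks}, let $U_{p,M}$ be the set which Proposition \ref{crucial} assigns to $G_1,\dots,G_m$. Put $U_M:=\bigcup_pU_{p,M}$. This set consists of at most $2^{9M}$ unit vectors in $H_0\oplus\dots\oplus H_M$. Now define
$$
\Sigma:=\bigcup_M\rho_MU_M\qquad\mbox{and}\qquad K:=Z+\overline{\aco}\,\Sigma .
$$
The set $K$ is compact and absolutely convex. Let $X$ be the Banach space with unit ball $K$, and let $V:X\to\ell_2$ be the inclusion. Since $K$ contains the ball of radius $\eps_{2^j}$ in $H_j$, we have
\begin{equation}\label{ball}
c_{2^j}(V)\ge\eps_{2^j}\qquad\mbox{and}\qquad e_{2^j}(V)\ge\eps_{2^j}/2 .
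\end{equation}

\begin{prop}\label{entropy}
We have $e_k(V)\asymp\eps_k$.
\end{prop}

\begin{proof}
The lower bound follows from (\ref{ball}) and $\eps_k\le A\eps_{2k}$. For the upper bound, let $V_Z$ be the inclusion into $\ell_2$ of the space with unit ball $Z$, and let $W:\ell_1(\Sigma)\to\ell_2$ be given by $W\delta_x=x$. Then $e_{2k-1}(V)\le e_k(V_Z)+e_k(W)$. By Carl's inequality it is enough to show that $c_k(V_Z)$ and $c_k(W)$ are $O(\eps_k)$.

The definition of $Z$ gives $c_{2^i}(V_Z)\le\eps_{2^i}$. To treat $W$, note that $\#U_M\le2^{9M}$. Hence the Gaussian tail estimate and a union bound give, for any set $J$ of indices,
\begin{equation}\label{width}
\ell\Big(\bigcup_{M\in J}\rho_MU_M\Big)\le C\sup_{M\in J}\rho_M\sqrt M .
\end{equation}

In the slow case write $W=W'+W''$, where $W'$ contains the columns with $M\le k$. Then $\norm{W''}\le\eps_k$. By (\ref{lowM}) and (\ref{width}),
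$$
c_k(W')\le C\,k^{-1/2}\max_{M\le k}\sqrt M\,\eps_M=C\eps_k .
$$
In the fast case let $k=2^i$ with $i\ge2$, and let $W'$ contain the columns with $M<i$. Then $W'$ has rank less than $k$, while
$$
c_k(W'')\le C\,k^{-1/2}\sup_{M\ge i}\lambda_M=C\eps_k .
$$
In both cases $c_{2k}(W)\le C\eps_k$, which completes the proof.
\end{proof}

\subsection{The Gelfand Numbers}\label{s44}

\begin{prop}\label{gelfand}
If $2^p\ge2^{24}n$ and $p\le M\le2^{p-1}$, then
$$
c_n(V)\ge2^{-14}\min\Big\{\rho_M,\ n^{-1/2}\sum_{j=p}^M\lambda_j\Big\}.
$$
\end{prop}

\begin{proof}
Let $E\subseteq X$ have codimension less than $n$. Take $G=G_1\oplus\dots\oplus G_m\subset X$ from Lemma \ref{blocks}, and apply Proposition \ref{crucial} to $E\cap G$. We obtain a unit vector $x\in2\aco U_M$ and a vector $z$ with $x-z\in E$ whose components satisfy
$$
\norm{z_l}\le\frac{2^9\sqrt n}{m\kappa}\cdot\frac{\kappa}{\sqrt{N_l}}\le\theta\,\frac\kappa{\sqrt{N_l}},\qquad\mbox{where }\ \theta:=\frac{2^{11}\sqrt n}\Lambda .
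$$
By Lemma \ref{blocks}(3), we have $z\in\theta Z$ and $\norm z\le2^{11}\sqrt{n2^{-p}}\le1/2$. Put $\tau:=\min\{\rho_M/2,1/\theta\}$. Then $\tau(x-z)$ belongs to $K\cap E$ and has Euclidean norm at least $\tau/2$. It remains to use the lower bound for $\Lambda$ from Lemma \ref{blocks}(2).
\end{proof}

\begin{proof}[ of Theorem \ref{lower}]
Fix $b$ and $n$, and let $p$ be minimal with $2^p\ge2^{24}bn$. Constants may now depend on $b$ as well. Set $L(M):=n^{-1/2}\sum_{j=p}^M\lambda_j$, with $L(p-1)=0$. By (\ref{ball}) and Proposition \ref{gelfand},
\begin{equation}\label{two}
c_{bn}(V)\ge c\,\eps_n\qquad\mbox{and}\qquad c_{bn}(V)\ge c\min\{\rho_M,L(M)\},\quad p\le M\le2^{p-1}.
\end{equation}
Furthermore, for $M\ge p-1$,
\begin{equation}\label{sum}
n^{-1/2}\sum_{n\le k<2^{M+1}}k^{-1/2}\eps_k\le C\eps_n+L(M).
\end{equation}

\noindent{\it Slow case.} Let $M$ be the largest integer in $[p-1,2^{p-1}]$ with $L(M)\le\eps_M$. By (\ref{sum}) we have $\Phi_n(\eps)\le2\eps_M+C\eps_n$, so it suffices to show that $c_{bn}(V)\ge c\,\eps_M$. If $M=2^{p-1}$, this follows from $\eps_M\le\eps_n$. Otherwise $L(M+1)>\eps_{M+1}=\rho_{M+1}$, and (\ref{two}) gives $c_{bn}(V)\ge c\,\eps_{M+1}\ge c\,\eps_M/A$.
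\medskip

\noindent{\it Fast case.} Let $M_*:=p+\lceil n^{1/3}\rceil$. Then $M_*\le2^{p-1}$ and $M_*\le Cn^{1/3}$. By (\ref{sum}) we have $\Psi_n(\eps)\le C\eps_n+L(M_*)$. The $\lambda_j$ are non--increasing, so there is a largest $M\in[p,M_*]$ with
$$
\lambda_M\ge\frac1{2M_*}\sum_{j=p}^{M_*}\lambda_j .
$$
The terms with $j>M$ make up at most half of this sum, hence $L(M)\ge L(M_*)/2$. Moreover,
$$
\rho_M\ge\frac{\lambda_M}{\sqrt{M_*}}\ge\frac{\sqrt n}{2M_*^{3/2}}\,L(M_*)\ge c\,L(M_*).
$$
Thus (\ref{two}) gives $c_{bn}(V)\ge c\,\Psi_n(\eps)$. Together with Proposition \ref{entropy}, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{tree}}

The idea is to attach to each node of the tree a convex body in the space of measurements. We show that its volume grows by a factor exponential in $k$ each time the generation is halved. There are about $\log k$ such steps, while the total growth is at most exponential in the number of measurements.

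\begin{prop}\label{BM}
Let $k=4^r$ with $r\ge r_0(q)$, and put $\eps:=k^{-1/q'}/50$. If $c_{n+1}(V_q)<\eps$, then $n\ge rk/8$.
\end{prop}

\begin{proof}
Let $\Omega$ be the $k$-th generation of $T$. We consider only elements $\mu\in\ell_1(\Omega)$ and write $\mu[t]:=\sum_{s\succeq t}\mu(s)$, so that
$$
\norm{V_q\mu}_q^q=\sum_{i=0}^k(i+1)^{-q}\sum_{|t|=i}|\mu[t]|^q .
$$
By assumption there is a linear map $\vp$ from $\ell_1(\Omega)$ onto $\R^d$, with $1\le d\le n$, such that
\begin{equation}\label{ker}
\vp\mu=0\quad\Longrightarrow\quad\norm{V_q\mu}_q\le\eps\norm\mu_1 .
\end{equation}
Define the symmetric convex body $B:=\vp(\mathcal M)\subset\R^d$, where
$$
\mathcal M:=\{\mu:\ \norm\mu_1\le2,\ \norm{V_q\mu}_q\le\eps\}.
$$
For $|t|\le k$ let $\Delta_t$ be the set of probability measures on $\{s\in\Omega:s\succeq t\}$. For a non--empty set $S$ of nodes in one generation let $\Delta_S:=(\#S)^{-1}\sum_{t\in S}\Delta_t$ (Minkowski sum). Put
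$$
h_j:=2^{r+j},\qquad v_j:=\min_{|t|=h_j}\vol\big(B+\vp(\Delta_t)\big),\qquad0\le j\le r .
$$
The body $B+\vp(\Delta_S)$ is the Minkowski average of the bodies $B+\vp(\Delta_t)$, $t\in S$. Hence the Brunn--Minkowski inequality gives
\begin{equation}\label{avg}
\vol\big(B+\vp(\Delta_S)\big)\ge v_j\qquad\mbox{whenever $S$ lies in generation }h_j .
\end{equation}

\noindent{\it The first and the last volume.} Clearly $v_r\ge\vol B$. Let $S$ be the whole generation $h_0=\sqrt k$, and let $\nu$ be the difference of two elements of $\Delta_S$. Then $\nu[t]=0$ for $|t|\le h_0$, and $|\nu[t]|\le2^{-h_0}$ for all other $t$. Since $\norm\nu_1\le2$, we get
$$
\norm{V_q\nu}_q^q\le2\cdot2^{-h_0(q-1)}\sum_{i\ge0}(i+1)^{-q}\le\eps^q ,
$$
provided that $r_0(q)$ is large. So $\nu\in\mathcal M$, and $\vp(\Delta_S)$ lies in a translate of $B$. By (\ref{avg}),
\begin{equation}\label{ends}
v_0\le2^d\vol B\le2^n v_r .
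\end{equation}

\noindent{\it One step.} Let $j<r$, $h:=h_j$ and $\sigma:=k/h$. Then $\sigma$ is even and $\sigma\le h$. We may assume that $h\ge32$, so that $4\sigma\le2^{h/4}$. Fix a node $t$ with $|t|=h$. It has $2^{h/2}$ descendants in generation $3h/2$. For each of them choose one descendant in generation $2h=h_{j+1}$. Lemma \ref{pack} provides a family $\mathcal S$ of sets, each consisting of $\sigma$ of the chosen nodes, with
$$
\#\mathcal S\ge\big(2^{h/2}/4\sigma\big)^{\sigma/2}\ge2^{k/8}.
$$
Let $S\ne S'$ belong to $\mathcal S$, and let $\mu\in\Delta_S$, $\mu'\in\Delta_{S'}$. In each generation between $3h/2$ and $2h$ there are at least $\sigma$ nodes $s$ with $|\mu[s]-\mu'[s]|=1/\sigma$. Therefore
$$
\norm{V_q(\mu-\mu')}_q^q\ge\frac h2\,(3h)^{-q}\sigma^{1-q}=\frac{k^{1-q}}{2\cdot3^q},
$$
and thus $\norm{V_q(\mu-\mu')}_q\ge k^{-1/q'}/6>8\eps$.

It follows that the bodies $B+\vp(\Delta_S)$, $S\in\mathcal S$, are pairwise disjoint. Indeed, a common point of two of them gives $\vp(\mu-\mu'+\nu-\nu')=0$ with $\mu,\mu'$ as above and $\nu,\nu'\in\mathcal M$. Then (\ref{ker}) yields $\norm{V_q(\mu-\mu')}_q\le6\eps+2\eps$, a contradiction. All these bodies lie in $B+\vp(\Delta_t)$, and by (\ref{avg}) each has volume at least $v_{j+1}$. Since $t$ was arbitrary,
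$$
v_j\ge2^{k/8}\,v_{j+1},\qquad0\le j<r .
$$
Multiplying these inequalities and using (\ref{ends}), we obtain $rk/8\le n$.
\end{proof}

\begin{proof}[ of Theorem \ref{tree}]
Given $n\ge2$, let $r\ge r_0(q)$ be minimal with $r4^r>8n$. Then $k=4^r\le C(q)\,n/\log n$, and Proposition \ref{BM} gives $c_n(V_q)\ge c_{n+1}(V_q)\ge k^{-1/q'}/50$.
\end{proof}

\section{Final Remarks}

One may wonder why Proposition \ref{crucial} uses polynomials over a finite field. Fully independent $f_i$ would be simpler, but they would need about $2^{m^2}$ directions instead of $2^{Cm}$. We would then have to balance $m^{-1}$ against $m/\sqrt n$, which only gives the lower bound $n^{-1/4}$. The nodes along a random branch of the binary tree have the right total entropy, but each of them determines all its predecessors, so Lemma \ref{select} does not apply. Independence of triples meets both requirements.

Theorem \ref{upper} holds without any regularity assumption. In Theorem \ref{lower}, the monotonicity of $(\sqrt k\,\eps_k)$ is needed only to choose the numbers $\rho_M$ and the index $M$. We have not determined the exact worst case for sequences that oscillate around the critical rate.

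For operators on $\ell_1$ our answer is less precise than for general domains. Theorem \ref{tree}, combined with (\ref{LL}) and the upper bound quoted in the introduction, gives
$$
c\,n^{-1/2}(\log n)^{1/2}\le c_n(V_2)\le C\,n^{-1/2}\log n,\qquad n\ge2 .
$$
The same two bounds hold for the worst operator from $\ell_1$ into $H$ with $e_n=O(n^{-1/2})$. The exact power of the logarithm remains open in both problems.

\end{document}
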